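\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\P{\mathbb P}\def\N{\mathbb N}
\def\bP{\mathbf P}\def\bE{\mathbf E}
\def\V{\mathcal V}\def\K{\mathcal K}\def\F{\mathcal F}
\def\sfp{\mathsf p}

\begin{document}
\title[GREM dynamics and the hierarchical trap model]{Random hopping dynamics of the GREM:
reduction to a trap model, partial equilibrium, and aging with localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hierarchical Random Hopping dynamics of the GREM is close in total variation to an
explicitly solvable trap model on a tree. This holds for any number $k$ of levels, at any temperature,
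from every starting point, and at all times $t$ with $\log t\ge CN^{1-2^{-k}}(\log N)^{2^{-k}}$.
The threshold is optimal up to the constant. We deduce the limits of the finite dimensional
distributions at extreme time scales for the low temperature non-cascading $k$-GREM. For $k=2$ this
settles the convergence to partial equilibrium above fine tuning, left open by Fontes, Fr\'ometa and
Zuazn\'abar. On a range of exponentially shorter scales we find an aging regime with localization,
which has no counterpart in the REM.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the long time, large volume behavior of the Hierarchical Random Hopping dynamics
(HRHD) of the Generalized Random Energy Model (GREM). It is closest to the work of Fontes, Fr\'ometa and
Zuazn\'abar \cite{FFZ} on the non-cascading 2-GREM, which followed that of Fontes and Gayrard \cite{FG}
on the cascading one. Both papers treat two levels at \emph{extreme} time scales, those at which the
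dynamics moves among the lowest energy configurations.

Three temperature regimes are identified in \cite{FFZ}. At and below a \emph{fine tuning} temperature
the limit is a K-process. Above it, Theorem 1.7 of \cite{FFZ} gives the convergence of occupation times
to a Gibbs measure restricted to part of the landscape. Whether the law at a fixed time, or at finitely
many times, converges is left open in Remark 1.8 there. Shorter scales are not treated, and the
introduction of \cite{FFZ} predicts that the dynamics ages on them as the REM does.

For the REM, the link between the hypercube dynamics and the trap model on the complete graph goes back
to \cite{BBG}; see \cite{BC,GH} for aging scales and \cite{FM,FL,JLT} for extreme ones. Trap models on
trees were proposed in \cite{BD,SN} as substitutes for GREM dynamics, and were analysed, with heavy tailed
depths, in \cite{FGG,GG,FH}. We know of no earlier theorem comparing such a model with the spin dynamics
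uniformly in time. Our results are the following.
\begin{itemize}
\item The HRHD is close in total variation to a trap model on a tree, for any number of levels and any
parameters, at all times beyond a subexponential threshold (Theorem \ref{T1}). The order of the
logarithm of this threshold is optimal (Theorem \ref{T2}).
\item One family of limits describes the extreme time scales of the non-cascading $k$-GREM
(Theorem \ref{T3}). It answers the question of \cite{FFZ} (Corollary \ref{C}).
\item The prediction of REM-like aging fails above fine tuning (Theorem \ref{T4}).
\end{itemize}
The comparison is made on resolvents, by the classical perturbed test function method \cite{EK}.
Resolvents are used to study metastability in \cite{LMS}, and contour integrals to study the REM-like
trap model in \cite{BF}.

\subsection{The environment.}
Fix $k\ge1$ and positive numbers $p_1,\dots,p_k$ and $a_1,\dots,a_k$, each family adding up to $1$.
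Let $N=N_1+\dots+N_k$ with $N_j=p_jN+O(1)$. Write $\sigma\in\V_N=\{-1,1\}^N$ as
$\sigma_1\cdots\sigma_k$ with $\sigma_j\in\V_{N_j}$, and put $\sigma|_j=\sigma_1\cdots\sigma_j$.
A \emph{$j$-block} is the set of configurations with a given $\sigma|_j$. It has
$n_j=2^{N_{j+1}+\dots+N_k}$ elements, and the only $0$-block is $\V_N$.
The environment is a family of independent standard Gaussian variables $\Xi^{(j)}_{\sigma|_j}$, with law
$\bP$. At inverse temperature $\beta$, set
\[
g_j(\sigma)=\exp\Big\{\beta\sqrt N\sum_{i\le j}\sqrt{a_i}\,\Xi^{(i)}_{\sigma|_i}\Big\},\qquad
g_0=1,\qquad \tau(\sigma)=g_k(\sigma)=e^{\beta\sqrt N\,\Xi_\sigma}.
\]
The Gibbs measure is proportional to $\tau$. Let $\sigma(1),\sigma(2),\dots$ list the configurations in
decreasing order of $\Xi_\sigma$, and let
\[
\beta_*=\sqrt{2\log2},\qquad m_N=\beta_*\sqrt N-\frac{\log(4\pi N\log2)}{2\beta_*\sqrt N},\qquad
Z_N=e^{\beta\sqrt Nm_N}.
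\]
The model is \emph{non-cascading} if $a_1+\dots+a_j\le p_1+\dots+p_j$ for all $j$. In that case we use
two known facts. For $k=2$ we write $a=a_1$ and $p=p_1$.
\begin{itemize}
\item[(E1)] \cite[Theorem 1.1]{BK}. The points $\beta_*\sqrt N(\Xi_\sigma-m_N)$ converge in distribution
to a Poisson process $\xi_1>\xi_2>\cdots$ of intensity $K_*e^{-x}dx$, for a constant $K_*>0$.
\item[(E2)] \cite[Theorem 1.2]{FFZ}. For $k=2$, jointly with (E1), the variables
$\Xi^{(1)}_{\sigma_1(i)}-\beta_*\sqrt{aN}$ converge to i.i.d.\ variables $W_i$ independent of $(\xi_i)$.
They are centered Gaussian of variance $1-a$, conditioned to be negative if $a=p$.
\end{itemize}

\subsection{Dynamics.}
The HRHD $\sigma^N(t)$ flips each spin of level $j$ at rate $N^{-1}g_{j-1}(\sigma)/\tau(\sigma)$.
For $k=2$ this is the dynamics of \cite{FG,FFZ}. Put
\[
r_j=\frac{N_j}N\,g_{j-1},\qquad \kappa_j=r_1+\dots+r_j,\qquad\kappa_0=0 .
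\]
Both $r_j$ and $\kappa_j$ are constant on $(j-1)$-blocks. Let $P_j$ be the operator that averages over
the $N_j$ flips of level $j$. Let $\Pi_j$ average over all of $\sigma_j,\dots,\sigma_k$, that is, over the
$(j-1)$-block, and let $\Pi_{k+1}=I$. Define the symmetric matrices
\[
Q_j=\sum_{i\ge j}r_i(P_i-I),\qquad \hat Q_j=\sum_{i\ge j}r_i(\Pi_i-I),\qquad Q_{k+1}=\hat Q_{k+1}=0 .
\]
The generator of the HRHD is $\mathcal L=\tau^{-1}Q_1$. The \emph{trap model} $\hat\sigma^N(t)$ has
generator $\hat{\mathcal L}=\tau^{-1}\hat Q_1$, in the same environment: at rate $r_j/\tau$ it redraws
the levels $j,\dots,k$ uniformly. We write $\P_x$ for the law of either chain started at $x$, given the
environment, and $\nu$ for the uniform distribution on $\V_N$.

\subsubsection{Escape times; heuristics}
Each configuration has its own time scale
\begin{equation}\label{theta}
\theta(\sigma)=\tau(\sigma)\sum_{j=1}^k\frac1{\kappa_j(\sigma)\,n_j}.
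\end{equation}
To leading order, this is the mean total time that the trap model started at $\sigma$ spends there before
its first level is redrawn. At time $t$, a low-lying configuration with $\theta\ll t$ should have been
entered and left many times, and one with $\theta\gg t$ should not have been found. For $k=2$ the two
terms of \eqref{theta} produce the scales of \cite{FFZ},
\[
\bar c_N=2^{-N_2}Z_N,\qquad c_N^L=Z_N\,e^{-\beta(\beta_*aN+\sqrt{aN}L)} .
\]
They have the same exponential order at the fine tuning value $\bar\beta_{FT}=(1-p)\beta_*/(2a)$.

\subsection{Results for the dynamics.}
Let
\[
d_N(x,t)=\big\|\P_x(\sigma^N(t)\in\cdot)-\P_x(\hat\sigma^N(t)\in\cdot)\big\|_{TV},\qquad
\Lambda_N=N^{1-2^{-k}}(\log N)^{2^{-k}} .
\]
The first two theorems allow any $(a_j)$ and $(p_j)$, cascading or not.

\begin{theorem}[Reduction to the trap model]\label{T1}
For each $\beta_0>0$ there are $C$ and $N_0$ with the following property. If $N\ge N_0$,
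$0\le\beta\le\beta_0$ and $\log N\le\omega\le N$, then with $\bP$-probability at least $1-e^{-N}$,
\[
\max_{x\in\V_N}d_N(x,t)\le\frac C\omega\qquad\text{for all }t\ge\exp\big\{CN(\omega/N)^{2^{-k}}\big\}.
\]
\end{theorem}

Thus the distance is $O(1/\log N)$ for $t\ge e^{C\Lambda_N}$, and $O(1/N)$ for $t\ge e^{\delta N}$ with
$\delta>0$ fixed. By the Markov property, the joint laws at times $t_1<\dots<t_m$ are within $Cm/\omega$
of each other, for any initial law, as soon as $t_1$ and all increments exceed the threshold.

\begin{theorem}[Optimality of the threshold]\label{T2}
For each $\beta>0$ there is $c>0$ such that $\liminf_N\bE\,d_N(x^N,t_N)>0$ for all deterministic
$x^N\in\V_N$ and $1\le t_N\le e^{c\Lambda_N}$.
\end{theorem}

From now on the HRHD starts from $\nu$. The limit processes $\K(\gamma,\vartheta)$ are defined in
Subsection \ref{Ksec}. As in \cite{FFZ}, we use Skorohod's theorem to realize the environments on a space
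where their scaling limits hold almost surely, and our statements hold almost surely on that space. In the
original space they give convergence in distribution of the quenched laws. The symbol $\Rightarrow$
stands for convergence in total variation of all finite dimensional distributions at times $s>0$.

\begin{theorem}[Extreme time scales]\label{T3}
Consider a non-cascading $k$-GREM with $\beta=\beta_N\to\beta_\infty\in(\beta_*,\infty)$, and let
$\gamma_i=e^{\beta_\infty\xi_i/\beta_*}$. Define $X^N(t)=i$ if $\sigma^N(t)=\sigma(i)$. Let $t_N$ be
times, which may depend on the environment, such that
\[
\theta(\sigma(i))/t_N\to\vartheta_i\in[0,\infty]\quad\text{for every }i,
\]
with not all $\vartheta_i$ infinite. Then $X^N(t_N\,\cdot)\Rightarrow\K(\gamma,\vartheta)$.
\end{theorem}

The limits $\vartheta_i$ always exist along subsequences, so the only real restriction is that some
low-lying configuration has $\theta=O(t_N)$.

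\begin{corollary}\label{C}
In Theorem \ref{T3} let $k=2$. Let $L,L_0$ be real numbers, negative if $a=p$.
\begin{itemize}
\item[(a)] \emph{(Partial equilibrium.)} Suppose that $c_N^L/\bar c_N\to\infty$, as is the case when
$\beta_\infty<\bar\beta_{FT}$. For all $0<s_1<\dots<s_m$, the law of
$(X^N(c_N^Ls_1),\dots,X^N(c_N^Ls_m))$ converges in total variation to $(\pi^L)^{\otimes m}$, where
\[
\pi^L_i=\frac{\gamma_i\mathbf 1_{\{W_i>L\}}}{\sum_l\gamma_l\mathbf 1_{\{W_l>L\}}}.
\]
\item[(b)] \emph{(Transition windows.)} Suppose that $\beta_\infty<\bar\beta_{FT}$, fix $n$, and let
$t_N=\theta(\sigma(n))$. Then $\vartheta_n=1$, while $\vartheta_i=0$ if $W_i>W_n$ and
$\vartheta_i=\infty$ if $W_i<W_n$. With $\Sigma=\sum_{i:W_i>W_n}\gamma_i$,
\[
\P_\nu\big(X^N(t_Ns)=n\big)\to\frac{\gamma_n}{\Sigma+\gamma_n}\Big(1-e^{-s(1+\gamma_n/\Sigma)}\Big).
\]
\item[(c)] \emph{(At and below fine tuning.)} Let $t_N=\bar c_N$. If $\beta_\infty>\bar\beta_{FT}$, then
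$\vartheta_i=\gamma_i/p$ for all $i$. If $\beta_N=\bar\beta_{FT}-(1-p)L_0/(2a^{3/2}\sqrt N)$, then
$\vartheta_i=\gamma_i/p$ for $W_i>L_0$ and $\vartheta_i=\infty$ otherwise; moreover (a) applies to every
$L<L_0$.
\end{itemize}
\end{corollary}

\begin{remark}
Part (a) is the statement left open in \cite{FFZ}, here for the whole configuration rather than its first
level. It implies Theorem 1.7 there by a second moment computation. It also shows that the total variation
distance to the Gibbs measure at time $c_N^L$ tends to $\sum_{W_i<L}\gamma_i/\sum_i\gamma_i$, whose mean is
$\bP(W_1<L)$. Part (c) agrees with Theorems 1.9 and 1.10 of \cite{FFZ} up to a linear change of time; our
factor $1/p$ is the limit of $1/r_1$. Those two theorems also assert $J_1$ convergence of the first level,
which we do not address.
\end{remark}

We now go below the extreme scales. Let $k=2$, $a<p$, and fix $\beta\in(\beta_*,\bar\beta_{FT})$.
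These conditions say exactly that one can choose $v_1$ with
\begin{equation}\label{range}
\beta_*\sqrt a<v_1<\min\Big\{\beta\sqrt a,\ \beta_*\sqrt p,\ \frac{(1-p)\log2}{\beta\sqrt a}\Big\}.
\end{equation}
Put $v_2=(\beta_*^2-v_1^2)^{1/2}$, $\alpha_1=v_1/(\beta\sqrt a)$ and $\alpha_2=v_2/(\beta\sqrt{1-a})$, so
that $0<\alpha_2<\alpha_1<1$. Let $(w_i,\eta_i)_{i\ge1}$ be a Poisson process on $(0,\infty)^2$ of intensity
$\mu=w^{-1-\alpha_1}\eta^{-1-\alpha_2}\,dw\,d\eta$, listed in decreasing order of $w\min(1,\eta)$.

\begin{theorem}[Aging with localization]\label{T4}
Let $t_N$ be deterministic, with $N^{-1}\log t_N\to\beta\sqrt{1-a}\,v_2$. There is an enumeration of
$\V_N$, depending on the environment, such that the label of $\sigma^N(t_N\,\cdot)$ converges in the sense
of $\Rightarrow$ to $\K((w_i\eta_i),(\eta_i))$. Moreover:
\begin{itemize}
\item[(a)] for $0<s<s'$, $\bE\,\P_\nu\big(\sigma^N(t_Ns)=\sigma^N(t_Ns')\big)\to\mathcal C(s'/s)$, where
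$\mathcal C(1+)=1$ and $\mathcal C(\infty)=0$;
\item[(b)] $\bE\sum_y\P_\nu(\sigma^N(t_N)=y)^2$ has a strictly positive limit.
\end{itemize}
\end{theorem}

\begin{remark}
The exponents $\beta\sqrt{1-a}\,v_2$ fill an interval whose upper end, $\beta\beta_*(1-a)$, is the exponent
of $c_N^L$. By (b), two independent copies of the dynamics in the same environment occupy the same
configuration with nonvanishing probability. For the REM this probability tends to zero on all exponential
scales below the extreme one (Remark \ref{REM}). The combination of aging and localization recalls the one
dimensional trap model \cite{FIN}. On the remaining aging scales Theorem \ref{T1} reduces the problem to
the trap model, but we do not compute the limits.
\end{remark}

\subsection{K-processes.}\label{Ksec}
Let $\gamma_i\in(0,\infty)$ and $\vartheta_i\in[0,\infty]$ satisfy
$0<\sum_i\gamma_i/(1+\vartheta_i)<\infty$. For $\lambda>0$ put $h_i=1/(1+\lambda\vartheta_i)$ and
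\begin{equation}\label{K}
u_\lambda(\infty,j)=\frac{\gamma_jh_j}{\sum_l\gamma_lh_l},\qquad
u_\lambda(i,j)=(1-h_i)\mathbf 1_{\{i=j\}}+h_i\,u_\lambda(\infty,j).
\end{equation}
Then $\K(\gamma,\vartheta)$ is the Markov process on $\N$, indexed by $s>0$, whose entrance law
$\sfp_s(\infty,\cdot)$ and transition function $\sfp_s(i,\cdot)$ are continuous in $s$ and satisfy
$\int_0^\infty\lambda e^{-\lambda s}\sfp_s\,ds=u_\lambda$. Its existence, in the cases we need, is part of
Proposition \ref{lim}.

If all $\vartheta_i\in(0,\infty)$, this is the weighted K-process of \cite{FP}, started at $\infty$, with
mean holding times $\vartheta_i$ and weights $\gamma_i/\vartheta_i$. Indeed, in that process sojourns at
$i$ arrive at rate $\gamma_i/\vartheta_i$, and each is interrupted by an exponential clock of rate
$\lambda$ with probability $1-h_i$, which gives \eqref{K}. Equal weights give the K-process of \cite{FM}.
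Sites with $\vartheta_i=\infty$ are never entered. If all $\vartheta_i\in\{0,\infty\}$, then $u_\lambda$
does not depend on $\lambda$, and the process takes i.i.d.\ values at distinct times.

\subsection{Organization of the paper.}
Sections \ref{S1} to \ref{S4} prove Theorems \ref{T1}, \ref{T2}, \ref{T3} (with Corollary \ref{C}) and
\ref{T4}, in this order. Throughout, $N$ is large, constants $C$ may change from line to line, and
$\|\cdot\|$ is the supremum norm or the operator norm it induces.

\section{Proof of Theorem \ref{T1}}\label{S1}

Let $U_z=z(z-\mathcal L)^{-1}=(z\tau-Q_1)^{-1}z\tau$, and define $\hat U_z$ likewise. For $z>0$ these are
Markov kernels. Set $A=8+4k\beta_0$ and
\[
K_i=A\sqrt N\,(\omega/N)^{2^{-i}}\quad(1\le i\le k),\qquad
\lambda_N=\exp\{-(k\beta_0+1)\sqrt NK_k\}.
\]
Note that $A\sqrt\omega=K_1\le\dots\le K_k$, and that $K_i^2=A\sqrt NK_{i-1}$ for $i\ge2$.

\begin{proposition}\label{res}
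With probability at least $1-\frac12e^{-N}$, we have $\|U_\lambda-\hat U_\lambda\|\le C/\omega$ for all
$0<\lambda\le\lambda_N$.
\end{proposition}

\begin{proposition}\label{sec}
There is $C$, depending only on $k$, such that in every environment
$|\hat U_z(x,y)|\le C\hat U_{|z|}(x,y)$ for all $x,y$ and all $z\ne0$ with $|\arg z|\le3\pi/4$.
In particular $\|\hat U_z\|\le C$.
\end{proposition}

We will use the elementary inequality
\begin{equation}\label{angle}
|z+b|\ge(|z|+b)/3\qquad(b\ge0,\ |\arg z|\le3\pi/4).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $|\arg z|\le3\pi/4$ and $\lambda=|z|\le\lambda_N$. Put
\[
V=(z-\mathcal L)(\lambda-\mathcal L)^{-1}=I+(z/\lambda-1)U_\lambda,
\]
and define $\hat V$ likewise. Then $\|V-\hat V\|\le C/\omega$ by Proposition \ref{res}, and
$\hat V^{-1}=I+(\lambda/z-1)\hat U_z$ has norm at most $C$ by Proposition \ref{sec}. A Neumann series gives
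$\|V^{-1}-\hat V^{-1}\|\le C/\omega$. Since $U_z=(z/\lambda)U_\lambda V^{-1}$, and similarly for
$\hat U_z$, we get $\|U_z-\hat U_z\|\le C/\omega$.

For $|z|>\lambda_N$ a crude bound is enough. Outside an event of probability at most $e^{-2N}$, all the
Gaussian variables are at most $3\sqrt N$ in absolute value. As $\mathcal L$ is self-adjoint and
nonpositive in $\ell^2(\tau)$, \eqref{angle} then gives
$\|U_z\|\le3(\sum_x\tau(x)/\min_x\tau(x))^{1/2}\le e^{CN}$.

Let $\mathcal G_t$ be the upward contour formed by the arc $\{|z|=1/t,\ |\arg z|\le2\pi/3\}$ and the two
rays $\{|z|\ge1/t,\ \arg z=\pm2\pi/3\}$. We have
\begin{equation}\label{contour}
e^{t\mathcal L}=\frac1{2\pi i}\int_{\mathcal G_t}e^{tz}\,U_z\,\frac{dz}z ,
\end{equation}
and the same for $\hat{\mathcal L}$. Hence, if $t\lambda_N\ge N^2$,
\[
\|e^{t\mathcal L}-e^{t\hat{\mathcal L}}\|\le\frac C\omega+e^{CN}\int_{N^2}^\infty e^{-r/2}\,\frac{dr}r
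\le\frac C\omega .
\]
The left hand side equals $2\max_xd_N(x,t)$, and $N^2/\lambda_N\le\exp\{CN(\omega/N)^{2^{-k}}\}$.
\end{proof}

\subsection{Proof of Proposition \ref{res}}
We will replace $P_j$ by $\Pi_j$ one level at a time. This requires a spectral gap estimate, and a bound
saying that deep traps are sparse as seen from any point. Write $\langle\cdot,\cdot\rangle_B$ and
$\|\cdot\|_B$ for the scalar product and the norm of $\ell^2(B)$, with counting measure.

\begin{lemma}\label{gap}
With probability at least $1-e^{-2N}$, for every $j$, every $(j-1)$-block $B$ and every $f$,
\[
r_j\|f-\Pi_jf\|_B^2\le CN\langle f,-Q_jf\rangle_B .
\]
\end{lemma}

\begin{proof}
Call a $j$-block \emph{good} if its variable $\Xi^{(j)}$ is nonnegative. By Hoeffding's inequality, outside
an event of probability at most $k2^N\exp(-2^{\min_jN_j}/18)$, at least a third of the $j$-blocks in each
$(j-1)$-block are good, for every $j$. On a good block, $r_j\le Cr_{j+1}$ if $j<k$.

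Let $\tilde f$ be the average of $f$ over $\sigma_j$ alone. The spectral gap of the hypercube gives
\begin{equation}\label{poinc}
\|f-\tilde f\|_B^2\le\tfrac12N_j\langle f,(I-P_j)f\rangle_B .
\end{equation}
This proves the case $j=k$, and we proceed by downward induction. On every $j$-block $B'\subset B$, the
function $\tilde f$ is the same function of $\sigma_{j+1},\dots,\sigma_k$, and its mean is $\Pi_jf$.
Therefore
\[
\|\tilde f-\Pi_jf\|_B^2\le3\sum_{B'\text{ good}}\|(I-\Pi_{j+1})\tilde f\|_{B'}^2
\le6\|f-\tilde f\|_B^2+6\sum_{B'\text{ good}}\|f-\Pi_{j+1}f\|_{B'}^2 .
\]
Also $\|f-\Pi_jf\|_B^2=\|f-\tilde f\|_B^2+\|\tilde f-\Pi_jf\|_B^2$. Multiply by $r_j$, and apply
\eqref{poinc} and the induction hypothesis. This gives the claim, because
\[
\langle f,-Q_jf\rangle_B=r_j\langle f,(I-P_j)f\rangle_B+\sum_{B'\subset B}\langle f,-Q_{j+1}f\rangle_{B'}.
\qedhere
\]
\end{proof}

Let $P$ be the simple random walk kernel on $\{-1,1\}^n$, and $H_s=e^{s(P-I)}$. The coordinates evolve
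independently, so
\begin{equation}\label{heat}
H_s(v,v)=\Big(\frac{1+e^{-2s/n}}2\Big)^n\le e^{-\min(s,n)/3},\qquad
H_s(v,v')\le\frac sn\,H_s(v,v)\quad(v'\ne v).
\end{equation}
At most one neighbor of $v'$ equals $v$, so $H_sP(v,v')\le n^{-1}(1+s)H_s(v,v)$. For $n=N_j$ we obtain
\begin{equation}\label{green}
\int_0^{N^3}H_sP(v,v')\,ds\le\frac{C_0}N\qquad\text{for all }v,v',
\end{equation}
with a constant $C_0\ge1$.

Let $Y$ be the chain with generator $Q_{j+1}$ started at $y$. It stays in the $j$-block of $y$. Let $\zeta$
be an independent exponential time of rate $r_j(y)$. By the Feynman--Kac formula,
\begin{equation}\label{q}
q_j(y):=\big[(\lambda\tau+r_j-Q_{j+1})^{-1}\lambda\tau\big](y)
=\mathbb E_y\Big[1-\exp\Big\{-\lambda\int_0^\zeta\tau(Y_s)\,ds\Big\}\Big].
\end{equation}
Define
\[
\Gamma_j(x)=r_j(x)\int_0^{N^3/r_j(x)}\big(e^{sQ_j}P_jq_j\big)(x)\,ds .
\]

\begin{lemma}\label{sparse}
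With probability at least $1-\frac14e^{-N}$, we have $\|\Gamma_j\|\le C/\omega$ for all $j$ and all
$0<\lambda\le\lambda_N$.
\end{lemma}

\begin{proof}
By \eqref{q} we may take $\lambda=\lambda_N$. Fix $j$. For $j\le i\le k$, let $S_i$ be the first time at
which $\Xi^{(l)}_{Y|_l}>K_l$ for some $l\in\{j,\dots,i\}$, and let $S_{j-1}=\infty$. Put
\[
q^i(y)=\P_y(S_i<\zeta\wedge S_{i-1}).
\]
The event $\{S_k<\zeta\}$ is contained in the union of these events. Before $S_k$ we have
$\tau(Y_s)\le g_{j-1}(y)e^{k\beta_0\sqrt NK_k}$, and the mean of $\zeta$ is at most $C/g_{j-1}(y)$. So
\begin{equation}\label{split}
q_j\le\sum_{i=j}^kq^i+C\lambda_Ne^{k\beta_0\sqrt NK_k}\le\sum_{i=j}^kq^i+N^{-4}.
\end{equation}

Fix $i$, and let $\F$ be generated by the variables of levels less than $i$. The truncated process $Y|_i$
is a Markov chain with $\F$-measurable rates. Thus, given $\F$, the quantity $q^i(y)$ depends only on
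$y|_i$ and on the level $i$ variables in the $j$-block of $y$. We claim that
\begin{equation}\label{mean}
\bE[q^i(y)\mid\F]\le e^{-10\omega}.
\end{equation}
For $i=j$ the left hand side is at most $e^{-K_j^2/2}$. For $i>j$, the jump rate of $Y|_i$ before $S_{i-1}$
is at most $g_{j-1}(y)e^{k\beta_0\sqrt NK_{i-1}}\le g_{j-1}(y)e^{K_i^2/4}$. The mean number of values taken
by $Y|_i$ before $\zeta\wedge S_{i-1}$ is then at most $Ce^{K_i^2/4}$. Given $\F$, this set of values is
independent of the level $i$ variables, each of which exceeds $K_i$ with probability at most
$e^{-K_i^2/2}$. In both cases we get the bound $Ce^{-K_i^2/4}\le Ce^{-16\omega}$, which proves
\eqref{mean}.

Now fix $x$, and write $\Gamma_j(x)=\sum_y\mu_x(y)q_j(y)$, where
$\mu_x=r_j\int_0^{N^3/r_j}(e^{sQ_j}P_j)(x,\cdot)\,ds$. This measure has mass $N^3$, and its image under
$y\mapsto y|_i$ is $\F$-measurable. Under $Q_j$ the $j$-th coordinate is a simple random walk of rate
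$r_j$. So \eqref{green} gives $\mu_x(B)\le b:=C_0/N$ for every $j$-block $B$. Given $\F$, the variables
\[
J_B=\sum_{y\in B}\mu_x(y)q^i(y),\qquad B\text{ a $j$-block},
\]
are therefore independent and lie in $[0,b]$, and their means add up to at most $N^3e^{-10\omega}$.
By convexity, and since $\omega\ge\log N$,
\[
\bE\Big[\exp\Big\{\frac{5\omega}b\sum_BJ_B\Big\}\,\Big|\,\F\Big]
\le\exp\big\{e^{5\omega}N^3e^{-10\omega}/b\big\}\le e .
\]
It follows that $\sum_BJ_B\le2C_0/(5\omega)$ outside an event of probability $e^{1-2N}$. A union bound over
the at most $k^22^N$ choices of $(i,j,x)$, together with \eqref{split}, finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res}]
We work on the events of the two lemmas. For $0\le j\le k$ let
\[
Q^{(j)}=\sum_{i\le j}r_i(\Pi_i-I)+Q_{j+1},\qquad U^{(j)}=(\lambda\tau-Q^{(j)})^{-1}\lambda\tau .
\]
These $U^{(j)}$ are Markov kernels, with $U^{(0)}=U_\lambda$ and $U^{(k)}=\hat U_\lambda$. Fix $j\ge1$ and
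$\phi$ with $\|\phi\|\le1$, and put $\psi=U^{(j)}\phi$. It suffices to show that
$\|U^{(j-1)}\phi-\psi\|\le C/\omega$.

The function $\bar\psi=\kappa_j^{-1}\sum_{i\le j}r_i\Pi_i\psi$ is constant on $(j-1)$-blocks, and
$\|\bar\psi\|\le1$. The equation for $\psi$ can be written as
\[
(\lambda\tau+\kappa_j-Q_{j+1})(\psi-\bar\psi)=\lambda\tau(\phi-\bar\psi).
\]
Since $\kappa_j\ge r_j$, the Feynman--Kac formula gives $|\psi-\bar\psi|\le2q_j$. Let
\[
f=(Q^{(j-1)}-Q^{(j)})\psi=r_j(P_j-\Pi_j)\psi=r_j(P_j-\Pi_j)(\psi-\bar\psi).
\]
Then $\Pi_jf=0$, $|f|\le2r_j$, and $|f|\le2r_j(P_jq_j+\Pi_jq_j)$. On each $(j-1)$-block define the
corrector
\[
\chi=\int_0^\infty e^{-\kappa_{j-1}s}\,e^{sQ_j}f\,ds .
\]
By Lemma \ref{gap}, $|e^{sQ_j}f|\le2r_j2^{N/2}e^{-sr_j/(CN)}$. So the integral converges, and the range
$s>N^3/r_j$ contributes at most $e^{-N}$. The remaining range contributes at most
$2\Gamma_j+2N^3\Pi_jq_j$. As $N^3\Pi_jq_j=\Pi_j\Gamma_j$, Lemma \ref{sparse} gives $\|\chi\|\le C/\omega$.

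We have $\Pi_j\chi=0$, hence $\Pi_i\chi=0$ for all $i\le j$, and so
$Q^{(j-1)}\chi=(Q_j-\kappa_{j-1})\chi=-f$. Consequently
\[
Q^{(j-1)}(\psi+\chi)=Q^{(j)}\psi=\lambda\tau(\psi-\phi),
\]
which says that $\psi+\chi=U^{(j-1)}(\phi+\chi)$. Therefore $\|U^{(j-1)}\phi-\psi\|\le2\|\chi\|$.
\end{proof}

\subsection{Proof of Proposition \ref{sec}}
For $0\le j\le k$ put $D_j=(z\tau+\kappa_j-\hat Q_{j+1})^{-1}$ and $F_j=D_j\mathbf 1$. The matrix $D_j$ is
symmetric, and block diagonal with respect to the $j$-blocks. Also $\hat U_z=D_0\,z\tau$, and $D_k$ is
diagonal with entries $F_k=1/(z\tau+\kappa_k)$. From $D_{j-1}^{-1}=D_j^{-1}-r_j\Pi_j$ we get
$D_{j-1}=D_j+D_jr_j\Pi_jD_{j-1}$, and hence
\begin{align}
F_{j-1}&=F_j\,(1+r_j\Pi_jF_{j-1}),\label{F}\\
D_{j-1}(x,y)&=D_j(x,y)+\mathbf 1_{\{x|_{j-1}=y|_{j-1}\}}\,\frac{r_j(x)}{n_{j-1}}\,F_j(x)F_{j-1}(y).\label{D}
\end{align}
On a $(j-1)$-block $B$ we have $\Pi_jF_{j-1}=\langle\mathbf 1,D_{j-1}\mathbf 1\rangle_B/n_{j-1}$.
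Diagonalizing the nonnegative definite matrix $\tau^{-1/2}(\kappa_{j-1}-\hat Q_j)\tau^{-1/2}$ shows that
this is a sum of terms $b'/(z+b)$, with $b,b'\ge0$ not depending on $z$. By \eqref{angle}, its modulus is
at most $3$ times its value at $|z|$, and the same is true of $F_k$. Downward induction in \eqref{F} gives
$|F_j(z)|\le3^{k+1}F_j(|z|)$ pointwise. Summing \eqref{D} over $j$ gives the proposition. \qed

\section{Proof of Theorem \ref{T2}}\label{S2}

The idea is that the HRHD gets stuck before its first level has had time to mix. We begin with an
observation.
\begin{itemize}
\item[$(*)$] Let $n\to\infty$ with $\log n=o(N)$, and let $b^2=\frac14\log n$. Attach independent standard
Gaussian variables to the vertices of $\V_{N_j}$. With probability tending to $1$, an independent rate one
simple random walk visits, before time $n$, a vertex whose variable exceeds $b$.
\end{itemize}
Indeed, by \eqref{heat} the sum of the squared occupation times has mean at most $Cn$. By the Markov and
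Cauchy--Schwarz inequalities, the walk visits at least $\sqrt n$ vertices with probability $1-o(1)$. Each
of them has a variable above $b$ with probability at least $e^{-b^2}=n^{-1/4}$. This proves $(*)$.

The HRHD is the chain $Y$ with generator $Q_1$, time changed by $\int_0^s\tau(Y_{s'})\,ds'$. Write $x=x^N$.
We average over the environment, conditioned on the event $\mathcal A$ that $\Xi^{(j)}_{x|_j}\le-1$ for all
$j$. The probability of $\mathcal A$ is a positive constant. Each assertion below holds with conditional
probability tending to $1$.

On $\mathcal A$ the quantities $\tau(x),r_2(x),\dots,r_k(x)$ tend to $0$. So the first jump is at level $1$,
and the HRHD makes it before time $1$. During the next $\sqrt N/r_1$ units of its time, $Y$ makes at most
$2\sqrt N$ jumps at level $1$. None of them leads back to $x_1$, since each does so with probability at most
$1/N_1$. By $(*)$, in this period $Y$ enters a $1$-block with $\Xi^{(1)}>b_1:=(\frac18\log N)^{1/2}$.

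Suppose that $j<k$ and that $Y$ has just entered, for the first time, a $j$-block $B$ with $\Xi^{(i)}>b_i$
for all $i\le j$. The variables of deeper levels in $B$ are independent of the past. Put
$n=\exp\{\frac12\beta\sqrt{a_jN}\,b_j\}$. The exit rate from $B$ is $\kappa_j\le g_{j-1}$, whereas
$r_{j+1}\ge n^2g_{j-1}/C$. Hence $Y$ remains in $B$ for time $n/r_{j+1}$. By $(*)$, in this period it
reaches a $(j+1)$-block with $\Xi^{(j+1)}>b_{j+1}$, where $b_{j+1}^2=\frac18\beta\sqrt{a_jN}\,b_j$.

The recursion gives $b_j=\delta_j\sqrt N(\log N/N)^{2^{-j}}$ with constants $\delta_j>0$; in particular
$\log n=o(N)$ at each step. Without leaving the $1$-block found above, the HRHD thus reaches a configuration
whose mean holding time is
\[
\tau/\kappa_k\ge\tau/g_{k-1}\ge e^{\beta\sqrt{a_kN}\,b_k}=e^{2c\Lambda_N},\qquad
c:=\tfrac12\beta\sqrt{a_k}\,\delta_k .
\]
It stays there longer than $t_N$. Therefore $\sigma^N_1(t_N)$ belongs to the set $\mathcal S$ of points of
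$\V_{N_1}$ whose distance from $x_1$ lies between $1$ and $2\sqrt N+1$.

The averaged law of the trap model, on the other hand, is invariant under permutations of the $1$-blocks
that fix the block of $x$. So $\bE\,\P_x(\hat\sigma_1^N(t_N)\in\mathcal S)\le|\mathcal S|/(2^{N_1}-1)\to0$.
We conclude that $\liminf_N\bE\,d_N(x,t_N)\ge\bP(\mathcal A)$. \qed

\section{Extreme time scales}\label{S3}

\subsection{Limits of the trap model}
The next result is deterministic, and will also be used in Section \ref{S4}.

\begin{proposition}\label{lim}
Consider a sequence of environments, enumerations $x^N(1),x^N(2),\dots$ of $\V_N$, and positive numbers
$t_N,Z'_N$, such that:
\begin{itemize}
\item[(i)] for $i\ne i'$, the configurations $x^N(i)$ and $x^N(i')$ lie in different $1$-blocks for all
large $N$;
\item[(ii)] $\tau(x^N(i))/Z'_N\to\gamma_i\in(0,\infty)$ and
$\theta(x^N(i))/t_N\to\vartheta_i\in[0,\infty]$, with not all $\vartheta_i$ infinite;
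\item[(iii)] $\displaystyle\lim_{M\to\infty}\limsup_{N\to\infty}\frac1{Z'_N}\sum_{i>M}
\min(\tau,t_N\kappa_k)(x^N(i))=0$.
\end{itemize}
Then $\K(\gamma,\vartheta)$ exists, and the label of $\hat\sigma^N(t_N\,\cdot)$, started from $\nu$,
converges to it in the sense of $\Rightarrow$. The transition probabilities converge as well.
\end{proposition}

For $z=\lambda>0$ write $D=D_1$ and $h=r_1F_1$. From $D(\lambda\tau+r_1)=\mathbf 1$ we get
$\sum_yD(x,y)\lambda\tau(y)=1-h(x)$. Since $\Pi_1F_0$ is a constant, \eqref{F} and \eqref{D} with $j=1$ give
\begin{equation}\label{U}
\nu\hat U_\lambda(y)=\frac{\tau(y)h(y)}{\sum_{y'}\tau(y')h(y')},\qquad
\hat U_\lambda(x,y)=D(x,y)\lambda\tau(y)+h(x)\,\nu\hat U_\lambda(y).
\end{equation}

\begin{lemma}\label{block}
We have $h\le\kappa_k/(\kappa_k+\lambda\tau)$. Moreover, let $B$ be the $1$-block of $x$, and
\[
\epsilon(x)=\frac1{\lambda\tau(x)}\sum_{y\in B\setminus\{x\}}\min(\lambda\tau(y),\kappa_k(y)).
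\]
There is $\theta^0(x)$, not depending on $\lambda$, with $\theta^0/\theta\to1$ uniformly as $N\to\infty$,
such that
\[
\sum_{y\ne x}D(x,y)\lambda\tau(y)\le\epsilon(x),\qquad
\Big|D(x,x)\lambda\tau(x)-\frac{\lambda\theta^0(x)}{1+\lambda\theta^0(x)}\Big|\le\epsilon(x).
\]
\end{lemma}

\begin{proof}
The first claim follows from $(\lambda\tau+\kappa_k)h=r_1+\sum_{i\ge2}r_i\Pi_ih$ and $h\le1$. Similarly,
the function $f=D(\cdot,x)$ satisfies $(\lambda\tau+\kappa_k)f=\sum_{i\ge2}r_i\Pi_if$ away from $x$. So $f$
is maximal at $x$, and
\[
f(y)\le\frac{\kappa_k(y)}{\kappa_k(y)+\lambda\tau(y)}\,f(x)\quad(y\ne x).
\]
As $f$ vanishes outside $B$ and $f(x)\le1/(\lambda\tau(x))$, the bound on the sum over $y\ne x$ follows.

Let $G=(r_1-\hat Q_2)^{-1}$, which is $D$ at $\lambda=0$. The same argument gives $G(x,y)\le G(x,x)$. We
have the decomposition into orthogonal projections
\[
r_1-\hat Q_2=\kappa_1\Pi_2+\sum_{j=2}^k\kappa_j(\Pi_{j+1}-\Pi_j).
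\]
Hence $G(x,x)=(\kappa_1n_1)^{-1}+\sum_{j\ge2}\kappa_j^{-1}(n_j^{-1}-n_{j-1}^{-1})$, and
$\theta^0(x):=\tau(x)G(x,x)$ is uniformly equivalent to $\theta(x)$. Finally, evaluate $G=D+G\lambda\tau D$
at $(x,x)$ and multiply by $\lambda\tau(x)$. With $d=D(x,x)\lambda\tau(x)$ this yields
$\lambda\theta^0=d+\lambda\theta^0(d+\epsilon')$ for some $\epsilon'\in[0,\epsilon(x)]$. Solving for $d$
gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lim}]
Identify configurations with their labels, fix $\lambda>0$, and apply Lemma \ref{block} with $\lambda/t_N$
in place of $\lambda$. By (i), for each $M\ge i$ and large $N$, the $1$-block of $x^N(i)$ contains no other
label up to $M$. So (ii) and (iii) give $\epsilon(x^N(i))\to0$. Thus $h(x^N(i))\to h_i$, and the first term
of $\hat U_{\lambda/t_N}(i,\cdot)$ in \eqref{U} converges in $\ell^1(\N)$ to the mass $1-h_i$ at $i$.

The lemma also gives $\tau h\le\max(1,1/\lambda)\min(\tau,t_N\kappa_k)$. By (iii), $\tau h/Z'_N$ converges
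in $\ell^1(\N)$ to $(\gamma_ih_i)$, which is therefore summable, and is nonzero by (ii). By \eqref{U},
\[
\nu\hat U_{\lambda/t_N}\to u_\lambda(\infty,\cdot),\qquad
\hat U_{\lambda/t_N}(i,\cdot)\to u_\lambda(i,\cdot)\qquad\text{in }\ell^1(\N).
\]
As functions of complex $\lambda$, the left hand sides are analytic and uniformly bounded in
$|\arg\lambda|<3\pi/4$, by Proposition \ref{sec}. By Vitali's theorem for Banach space valued functions
\cite[Theorem A.5]{ABHN}, they converge locally uniformly in this sector. Dominated convergence in
\eqref{contour} now shows that $\nu e^{st_N\hat{\mathcal L}}$ and $e^{st_N\hat{\mathcal L}}(i,\cdot)$
converge in $\ell^1(\N)$, locally uniformly in $s>0$.

The limits $\sfp_s(\infty,\cdot)$ and $\sfp_s(i,\cdot)$ are probability vectors, continuous in $s$. They
inherit the Chapman--Kolmogorov equations, and their Laplace transforms are given by \eqref{K}. The finite
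dimensional distributions converge pointwise by the Markov property, and hence in total variation.
\end{proof}

\begin{remark}\label{REM}
For $k=1$ we have $h=1/(1+\lambda\tau)$, so \eqref{U} gives
$\nu\hat U_\lambda(y)\le2/\#\{y':\tau(y')\ge t\}$ for $\lambda\ge1/t$. By Proposition \ref{sec} and
\eqref{contour}, $\max_y\P_\nu(\hat\sigma^N(t)=y)\le C/\#\{y':\tau(y')\ge t\}$. If
$N^{-1}\log t\to\delta\in(0,\beta\beta_*)$, this tends to $0$ in probability, and Theorem \ref{T1}
transfers the conclusion to the REM dynamics.
\end{remark}

\subsection{Proofs of Theorem \ref{T3} and Corollary \ref{C}}

\begin{lemma}\label{env}
In the setting of Theorem \ref{T3}, $(\tau(\sigma(i))/Z_N)_i$ converges in distribution in $\ell^1(\N)$ to
$(\gamma_i)_i$. For each $M$, the configurations $\sigma(1),\dots,\sigma(M)$ lie in distinct $1$-blocks
with probability tending to $1$.
\end{lemma}

\begin{proof}
The intensity of the point process in (E1) has density at most
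$C\exp\{-xm_N/(\beta_*\sqrt N)\}\le C\max(e^{-x},e^{-x/2})$. So the maximum is tight, and the ordered
points converge. For $R>0$, the points below $-R$ contribute to $\sum_\sigma\tau(\sigma)/Z_N$ a mean of at
most $C\int_{-\infty}^{-R}e^{(\beta/\beta_*-1)x}dx$. This is uniformly small for large $R$, which proves the
first claim.

The numbers of points above $-R$ in the $n=2^{N_1}$ $1$-blocks are i.i.d., distributed as $J$, say. Their
sum converges to a Poisson variable of mean $b=K_*e^R$. The probabilities that this sum is $0$ and $1$ give
$n\bP(J\ge1)\to b$ and $n\bP(J=1)\to b$. Hence $n\bP(J\ge2)\to0$. Letting $R\to\infty$ proves the second
claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We take the Skorohod space so that the conclusions of Lemma \ref{env}, and (E2) if $k=2$, hold almost
surely. Then Proposition \ref{lim} applies with $x^N(i)=\sigma(i)$ and $Z'_N=Z_N$. By \eqref{theta},
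$\theta(\sigma(i))\ge2^{-N}\tau(\sigma(i))=e^{(\beta_\infty\beta_*-\log2+o(1))N}$. Since
$\beta_\infty\beta_*>2\log2$ and some $\vartheta_i$ is finite, $t_N\ge2^N$ for large $N$. By the
Borel--Cantelli lemma, the estimate of Theorem \ref{T1} with $\omega=\log N$ holds for all large $N$,
almost surely. It transfers the convergence to the HRHD.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By \eqref{theta} and (E2), and by the definitions of the scales,
\begin{gather*}
\theta(\sigma(i))=(1+o(1))\,\frac{\gamma_i}p\,\bar c_N+c_N^{W_i+o(1)},\\
\log(c_N^L/\bar c_N)=\beta_*aN(\bar\beta_{FT}-\beta)-\beta\sqrt{aN}\,L+O(1).
\end{gather*}
For the sequence $\beta_N$ in (c), the second line equals $\bar\beta_{FT}\sqrt{aN}(L_0-L)+O(1)$. Almost
surely the $W_i$ are distinct, differ from $L$ and $L_0$, and some of them exceed $L$, $L_0$ and $W_n$. The
values of $\vartheta_i$ in (b) and (c) follow. In (a) we get $\vartheta_i=0$ for $W_i>L$ and
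$\vartheta_i=\infty$ otherwise. By \eqref{K}, $\sfp_s(\infty,\cdot)=\sfp_s(i,\cdot)=\pi^L$ whenever
$W_i>L$, which proves (a). In (b), $u_\lambda(\infty,n)=\gamma_n/(\Sigma(1+\lambda)+\gamma_n)$, and Laplace
inversion gives the stated formula.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S4}

Define positive numbers $v_2^N$ and $v_1^N$ by
\[
e^{\beta\sqrt{1-a}\,v_2^NN}=\frac{N_2}N\,t_N,\qquad
2^Ne^{-N((v_1^N)^2+(v_2^N)^2)/2}=2\pi N\beta^2\sqrt{a(1-a)} .
\]
Then $v_j^N\to v_j$. Let $\alpha_j^N\to\alpha_j$ be the corresponding exponents. Put
$G_N=e^{\beta\sqrt a\,v_1^NN}$ and
\[
w(\sigma)=\frac{g_1(\sigma)}{G_N},\qquad
\eta(\sigma)=\frac N{N_2t_N}\,e^{\beta\sqrt{(1-a)N}\,\Xi^{(2)}_\sigma},\qquad
\varrho=w\min(1,\eta).
\]
Let $x^N(1),x^N(2),\dots$ list $\V_N$ in decreasing order of $\varrho$.

\begin{lemma}\label{ppp}
The pairs $(w,\eta)(x^N(i))$, $i\ge1$, converge jointly in distribution to $(w_i,\eta_i)$, together with
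the sequence $(\varrho(x^N(i)))_i$ in $\ell^1(\N)$. For each $M$, the first $M$ configurations lie in
distinct $1$-blocks with probability tending to $1$. Finally,
$G_N^{-1}\sum_\sigma\min(1,\eta(\sigma))\to0$ in probability.
\end{lemma}

\begin{proof}
By a change of variables, the points $(w,\eta)(\sigma)$ have intensity
\[
\mu_N=w^{-1-\alpha_1^N}\eta^{-1-\alpha_2^N}
\exp\Big\{-\frac{\log^2w}{2\beta^2aN}-\frac{\log^2\eta}{2\beta^2(1-a)N}\Big\}\,dw\,d\eta .
\]
Since $0<\alpha_2<\alpha_1<1$,
\[
\int\min(1,\varrho)\,d\mu=C\int_0^\infty\min(1,\eta)^{\alpha_1}\eta^{-1-\alpha_2}\,d\eta<\infty .
\]
The same holds for the four pairs of exponents $(\alpha_1\pm\delta,\alpha_2\pm\delta)$ if $\delta$ is small,
and the sum of these four densities dominates that of $\mu_N$. Therefore
\begin{equation}\label{L1}
\int\min(1,\varrho)\,d|\mu_N-\mu|\to0 .
\end{equation}
A Gaussian integral gives
\begin{equation}\label{mom}
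\bE\min(1,\eta(\sigma))\le\bE\,\eta(\sigma)^{\alpha_2^N}=e^{-N(v_2^N)^2/2}.
\end{equation}

Let $\Delta\subset(0,\infty)^2$ be compact. By \eqref{mom}, the mean number of pairs of distinct
configurations in a common $1$-block with both points in $\Delta$ is at most
$C_\Delta\,\mu_N(\Delta)\,2^{N_2}e^{-N(v_2^N)^2/2}$. This tends to $0$, because $v_1<\beta_*\sqrt p$ means
$v_2^2>2(1-p)\log2$. The $1$-blocks are i.i.d., so the Poisson limit theorem for null arrays
\cite[Theorem 16.18]{Ka} shows that the point process converges on $(0,\infty)^2$ to the Poisson process of
intensity $\mu$. By \eqref{L1}, the sum of $\varrho$ over the points outside $\Delta$ is small in
probability, uniformly in large $N$, when $\Delta$ is large. The limiting values of $\varrho$ are almost
surely distinct, positive and summable. The first two claims follow.

By \eqref{mom}, the mean of the last quantity in the lemma is at most
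$\exp\{N(v_1^2/2-\beta\sqrt a\,v_1+o(1))\}$. This tends to $0$ since $v_1<\beta\sqrt a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take the Skorohod space so that the conclusions of Lemma \ref{ppp} hold almost surely. Set
$Z'_N=(N_2/N)G_Nt_N$ and $\epsilon_N=N_1/(N_2G_N)$. Then $\tau/Z'_N=w\eta$ and
$t_N\kappa_2/Z'_N=w+\epsilon_N$. Hence
\[
\frac{\min(\tau,t_N\kappa_2)}{Z'_N}\le\varrho+\epsilon_N\min(1,\eta),\qquad
\frac\theta{t_N}=\frac{w\eta}{w+\epsilon_N}+w\eta\,\frac{N_2}{N_1}\,\frac{G_N}{2^{N_2}} .
\]
The last upper bound in \eqref{range} gives $G_N2^{-N_2}\to0$. So conditions (i)--(iii) of Proposition
\ref{lim} hold with $\gamma_i=w_i\eta_i$ and $\vartheta_i=\eta_i$. As $t_N$ grows exponentially, Theorem
\ref{T1} transfers the convergence to the HRHD.

The limit in (b) is then $\bE\sum_i\sfp_1(\infty,i)^2$. It is positive because $\sfp_1(\infty,\cdot)$ is a
probability on $\N$.

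For (a), note that $t_Ns$ satisfies the same hypothesis as $t_N$, and that the limit law does not depend on
the choice of this sequence. The limit in (a) is therefore $\mathcal C(s'/s)$, where
\[
\mathcal C(r)=\bE\sum_i\sfp_1(\infty,i)\,\sfp_{r-1}(i,i).
\]
The function $s\mapsto\sfp_s(i,i)$ is nonincreasing, being a limit of return probabilities of reversible
chains. Its limits at $0$ and $\infty$ are thus the limits of $u_\lambda(i,i)$ as $\lambda\to\infty$ and as
$\lambda\to0$. The first is $1$, because $h_i\to0$. For the second, observe that
\[
\int\min(1,w\eta)\,d\mu=C\int_0^\infty\eta^{\alpha_1-\alpha_2-1}d\eta=\infty .
\]
So $\sum_l\gamma_l=\infty$ almost surely, and \eqref{K} gives $u_\lambda(i,i)\to0$ as $\lambda\to0$.
Dominated convergence yields $\mathcal C(1+)=1$ and $\mathcal C(\infty)=0$.
\end{proof}

\end{document}
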